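\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\uV}{\underline{V}}

\begin{document}

\begin{center}
\textbf{\large THE IMPLICIT VARIATIONAL PRINCIPLE FOR GENERAL HAMILTON-JACOBI EQUATIONS: AN ELEMENTARY PROOF WITHOUT OSGOOD CONDITIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\sc Abstract.} L. Wang and J. Yan established an implicit variational principle for the Cauchy problem
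\[
\begin{cases}
\partial_tu+H(x,u,\partial_xu)=0,\\
u(\cdot,0)=\phi\in C(M,\R),
\end{cases}
\]
when $H$ is positive definite and superlinear in $p$, has a complete flow, and obeys an Osgood condition in $u$. We give a short, self-contained proof. A quadratic barrier around one characteristic forces minimizing sequences to converge to that characteristic. This one estimate yields the existence of minimizers, their regularity, and the uniqueness of the fundamental solution. We also recover the uniqueness and the representation of the viscosity solution. The Osgood condition turns out to be unnecessary.
\end{quote}

\tableofcontents

\section{\sc Introduction and main results}

Throughout, $M$ is a closed connected manifold, $T>0$, and $H=H(x,u,p)$ is a $C^2$ function of $(x,p)\in T^*M$ and $u\in\R$. Our subject is the equation
\begin{equation}\label{hj}
\partial_tu+H(x,u,\partial_xu)=0\quad\text{on }M\times(0,T).
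\end{equation}
Its \emph{characteristics} are the solutions $(X,U,P)$ of
\begin{equation}\label{ch}
\dot X=H_p,\qquad \dot U=P\cdot H_p-H,\qquad \dot P=-H_x-H_uP.
\end{equation}

When $H$ does not depend on $u$, Fathi's weak KAM theory \cite{F} links the viscosity solutions of Crandall and Lions \cite{CL} with the action minimizing orbits of Mather \cite{M}. When it does, the action contains the unknown function, and the variational principle becomes implicit. Such a principle was obtained for $H$ uniformly Lipschitz in $u$ in \cite{SWY,WY2,WWY}; see \cite{NWY} for less regular Hamiltonians. Wang and Yan \cite{WY3,WY4} then replaced the Lipschitz bound by an Osgood condition.

Their proof has several layers. In the Lipschitz case, the fundamental solution is the limit of an iteration that uses Tonelli's existence theorem at each stage. The minimizers, at first only absolutely continuous, are identified with characteristics by means of local classical solutions. The Osgood case is reduced to this one by truncating the Lagrangian twice, proving estimates independent of the truncation, and passing to the limit. A second route, due to Cannarsa, Cheng, Jin, Wang and Yan \cite{CCWY,CCJWY}, starts from Herglotz' variational problem and avoids the iteration. It assumes a uniform Lipschitz bound in $u$. It finds minimizers by weak compactness and lower semicontinuity, and then needs a separate regularity theory for them.

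The proof below needs no iteration, truncation, weak compactness or regularity theory, and it does not pass through the Lipschitz case. We choose a characteristic first, and then show that minimizing sequences converge to it. The tools are Taylor's formula, the inequalities of Fenchel and Gronwall, and the smooth dependence of solutions of ODEs on parameters. Our assumptions are the following.
\begin{itemize}
\item[\textbf{(H1)}] \textbf{Positive Definiteness}: the Hessian $H_{pp}$ is positive definite everywhere.
\item[\textbf{(H2)}] \textbf{Superlinearity}: $H(x,u,p)/|p|\to+\infty$ as $|p|\to\infty$, uniformly for $x\in M$ and bounded $u$.
\item[\textbf{(H3)}] \textbf{Completeness}: every solution of (\ref{ch}) extends to all of $\R$.
\end{itemize}
These are the first three hypotheses of \cite{WY3}, with (H1) spelled out as in \cite{WY4}. Norms and the distance $d$ refer to a fixed Riemannian metric. The Lagrangian is
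\[
L(x,u,v)=\sup_p\{p\cdot v-H(x,u,p)\}.
\]
The fourth hypothesis of \cite{WY3} is the Osgood condition. It is an upper bound $f_K(u)$, with $\int_0^\infty du/f_K(u)=\infty$, on $p\cdot H_p-H$ (or on $L$) for $u\ge0$ and for $(x,p)$ (or $(x,v)$) in a compact set $K$. We use neither form of it. The next three statements therefore contain Theorems 1.1--1.3 of \cite{WY3}.

\begin{Theorem}\label{main}
Assume (H1)--(H3), and let $x_0\in M$, $u_0\in\R$. Exactly one continuous function $h_{x_0,u_0}:M\times(0,T]\to\R$ satisfies
\begin{equation}\label{imp}
h_{x_0,u_0}(x,t)=u_0+\inf_{\substack{\gm(0)=x_0\\ \gm(t)=x}}\int_0^tL\big(\gm(s),h_{x_0,u_0}(\gm(s),s),\dot\gm(s)\big)\,ds,
\end{equation}
where $\gm$ ranges over the continuous, piecewise $C^1$ curves. The infimum is attained. For every minimizer $\gm$, the pair $(\gm(s),h_{x_0,u_0}(\gm(s),s))$ is the $(X,U)$-part of a characteristic. If $\mathcal S^x_{x_0,u_0}$ is the set of characteristics with $X(0)=x_0$, $U(0)=u_0$ and $X(t)=x$, then
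\begin{equation}\label{minch}
h_{x_0,u_0}(x,t)=\min\{U(t):(X,U,P)\in\mathcal S^x_{x_0,u_0}\}.
\end{equation}
\end{Theorem}

For the solution that we construct, the integrand in (\ref{imp}) is bounded along each curve. For uniqueness we assume nothing about a competing solution as $t\to0$: its integrals may be improper at $0$, and curves along which they have no value are disregarded.

\begin{Theorem}\label{visc}
Assume (H1)--(H3), and let $\phi\in C(M,\R)$. Equation (\ref{hj}) has exactly one viscosity solution with $u(\cdot,0)=\phi$. For $t>0$ it is given by
\[
u(x,t)=\inf_{y\in M}h_{y,\phi(y)}(x,t).
\]
\end{Theorem}

Substituting (\ref{minch}) in this formula gives a description by characteristics alone.

\begin{Theorem}\label{char}
For $(x,t)\in M\times(0,T]$, the solution in Theorem \ref{visc} satisfies
\[
u(x,t)=\inf_{y\in M}\min\{U(t):(X,U,P)\in\mathcal S^x_{y,\phi(y)}\}.
\]
\end{Theorem}

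Several ideas in the proof come from earlier work. The value function (\ref{val}) is that of Herglotz' problem \cite{CCWY}, with the differential equation relaxed to an inequality. Looking for minimizers first at points where the value function is supported from below follows the spirit of Ekeland \cite{E} and Clarke \cite{C}. Inequality (\ref{b1}) is a version of the propagation of proximal subgradients, which Cannarsa, Frankowska and Scarinci \cite[Theorem 3.1]{CFS} prove along a trajectory already known to be optimal. It is also related to the propagation of normals to a closed set \cite[Section 8.5]{H}. Lemma \ref{cpt} shortens the use of completeness in \cite[Lemmas 3.2 and 3.3]{WY3}, which goes back to \cite{M}. What we add is the pairing of (\ref{b1}) with (\ref{b2}), which settles existence, regularity and uniqueness together, and Lemma \ref{up}, which removes the Osgood condition. No result of the works just cited is assumed.

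\section{\sc Preliminaries}

By (H1) and (H2), $L$ is $C^2$ and superlinear in $v$, uniformly for bounded $u$. We shall use Fenchel's inequality $p\cdot v\le L(x,u,v)+H(x,u,p)$. At $v=H_p$ it is an equality, and $L_v=p$, $L_x=-H_x$, $L_u=-H_u$. Hence every characteristic satisfies
\begin{equation}\label{lag}
\dot U=L,\qquad P=L_v,\qquad \dot P=L_x+L_uP,
\end{equation}
with $L$ and its derivatives evaluated at $(X,U,\dot X)$.

\subsection{Lower supports and viscosity solutions}

\begin{Definition}
Let $f:M\to[-\infty,+\infty]$. A point $(x,u,p)$ of the phase space \emph{lies below} $f$ if, in a chart,
\[
f(x+z)\ge u+p\cdot z-K|z|^2
\]
for some $K$ and all small $z$. It \emph{supports} $f$ if in addition $f(x)=u$. Neither notion depends on the chart.
\end{Definition}

\begin{Lemma}\label{dense}
If $f$ is lower semicontinuous and $f(x)$ is finite, there are points $(x_k,u_k,p_k)$ supporting $f$ with $(x_k,u_k)\to(x,f(x))$.
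\end{Lemma}

\begin{proof}
Let $x_k$ minimize $f+k|\cdot-x|^2$ over a closed coordinate ball about $x$ on which $f\ge f(x)-1$. Then $k|x_k-x|^2\le1$ and $f(x_k)\le f(x)$. So $x_k\to x$ and $f(x_k)\to f(x)$. For large $k$ take $u_k=f(x_k)$ and $p_k=-2k(x_k-x)$.
\end{proof}

A \emph{tube} about a curve $\gm:[a,b]\to M$ contained in a chart is a set
\[
Q=\{(y,s):a\le s\le b,\ |z|\le\rho\},\qquad z=y-\gm(s).
\]
Its \emph{bottom} is the part $s=a$ and its \emph{side} is the part $|z|=\rho$. The rest of this subsection is needed only in Section \ref{s4}.

\begin{Definition}
A function $g\in C(M\times[0,T],\R)$ is a \emph{viscosity solution} of (\ref{hj}) if, whenever $\chi$ is $C^1$ near a point $(y,s)\in M\times(0,T)$ and $g-\chi$ has a local maximum (respectively, minimum) there, $\chi_s+H(y,g,\chi_y)\le0$ (respectively, $\ge0$) at that point.
\end{Definition}

The following consequence is standard; compare \cite[Section 10.2]{Ev}.

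\begin{Lemma}\label{contact}
Let $g$ be a viscosity solution, $Q$ a tube with $0\le a<b<T$, and $\chi\in C^1(Q)$. Suppose that $g<\chi$ on the bottom and side, but not on all of $Q$. Then at some point of $Q$ we have $g=\chi$ and $\chi_s+H(y,\chi,\chi_y)\le0$. The same holds with $g>\chi$ and $\ge0$.
\end{Lemma}

\begin{proof}
Take $(y_0,s_0)\in Q$ with $g=\chi$ and $s_0$ least. As $\eta\downarrow0$, the maximum points of
\[
g-\chi-|y-y_0|^2-|s-s_0|^2-\eta/(s_0-s)
\]
on $Q\cap\{s<s_0\}$ tend to $(y_0,s_0)$, so they are eventually interior. Write the viscosity inequality there, drop the positive term $\eta/(s_0-s)^2$, and let $\eta\to0$. The other case is symmetric.
\end{proof}

\subsection{Admissible paths and the value function}

\begin{Definition}
A continuous, piecewise $C^1$ path $(\gm,\om):[a,b]\to M\times\R$ is \emph{admissible} if $\dot\om\ge L(\gm,\om,\dot\gm)$. Given an interval $I$, a function $w:M\times I\to[-\infty,+\infty]$ is \emph{dominated} if, for every admissible path on $[a,b]\subset I$,
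\begin{equation}\label{dom}
w(\gm(a),a)<\om(a)\quad\Longrightarrow\quad w(\gm(b),b)<\om(b).
\end{equation}
\end{Definition}

It suffices to check (\ref{dom}) with $\le$ in the conclusion. Indeed, if $\lambda$ bounds $|L_u(\gm,r,\dot\gm)|$ for $|r-\om|\le1$, then $(\gm,\om-\eps e^{-\lambda s})$ is admissible for all small $\eps>0$.

By (\ref{lag}), the $(X,U)$-part of a characteristic is admissible. For a nonempty closed set $\Gamma\subset M\times\R$ and $t\ge0$, put
\begin{equation}\label{val}
V(x,t)=\inf\{\om(t):(\gm,\om)\text{ admissible on }[0,t],\ (\gm,\om)(0)\in\Gamma,\ \gm(t)=x\},
\end{equation}
with $\inf\emptyset=+\infty$. In particular, $V(x,0)=\inf\{u:(x,u)\in\Gamma\}$. We write $\uV(\cdot,t)$ for the lower semicontinuous envelope of $V(\cdot,t)$.

\begin{Lemma}\label{basic}
\begin{itemize}
\item[(a)] $V$ is dominated on $M\times[0,\infty)$.
\item[(b)] For each $A>0$ there is $C>0$ such that, if $w$ is dominated, $|c|\le A$, $0<\tau\le1/C$ and $d(y,y')\le A\tau$, then
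\[
w(y,s)<c\quad\Longrightarrow\quad w(y',s+\tau)<c+C\tau.
\]
\item[(c)] For each $\psi\in C^1(M)$ there is $C>0$ such that, for $0<\tau\le1/C$,
\[
V(\cdot,s)>\psi\quad\Longrightarrow\quad V(\cdot,s+\tau)\ge\psi-C\tau.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $(\gm,\om)$ be admissible with $V(\gm(a),a)<\om(a)$. Some admissible path from $\Gamma$ arrives at time $a$ at a point $(\gm(a),c)$ with $c<\om(a)$. On $[a,a+\eta]$, replace $\om$ by the affine function going from $c$ to $\om(a+\eta)$. As $\eta\to0$ its values stay bounded and its slope tends to $+\infty$, so the new path is admissible for small $\eta$. Concatenation gives $V(\gm(b),b)\le\om(b)$.

(b) Let $C$ exceed $L$ on $\{|u|\le A+1,\ |v|\le A\}$. A shortest geodesic from $y$ to $y'$, with $\om$ rising from $c$ at slope $C$, is admissible on $[s,s+\tau]$.

(c) Let $C>H(x,u,d\psi(x))$ whenever $|u-\psi(x)|\le1$. Along an admissible path from $\Gamma$, the function $\om(s+\tau)-\psi(\gm(s+\tau))+C\tau$ is positive at $\tau=0$. At a first zero in $(0,1/C]$, its left derivative would be at least $L-d\psi\cdot\dot\gm+C\ge C-H>0$. So it has no such zero.
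\end{proof}

\section{\sc Variational principle}

This section proves Theorem \ref{main} in three steps. We first show that a characteristic which supports $\uV(\cdot,t)$ at time $t$ must start on $\Gamma$. Next we use completeness to reach every point by a minimal characteristic. Finally we take $\Gamma$ to be a single point.

\subsection{A barrier around a characteristic}

\begin{Lemma}\label{barrier}
Let $w$ be dominated on $M\times[a,b]$. Let $(X,U,P)$ be a characteristic such that $X([a,b])$ is contained in a chart and $(X,U,P)(b)$ lies below $w(\cdot,b)$. Then there are $K,C>0$ and a tube about $X$, of radius $\rho<1$, on which
\[
S(y,s)=U(s)+P(s)\cdot z-K|z|^2,\qquad z=y-X(s),
\]
satisfies
\begin{gather}
w-S\ge|z|^2,\label{b1}\\
S_s+H(y,r,S_y)\le C(r-S)\quad\text{whenever }w\le r\le S+1.\label{b2}
\end{gather}
In particular, $(X,U,P)(s)$ lies below $w(\cdot,s)$ for all $s\in[a,b]$.
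\end{Lemma}

\begin{proof}
Translate $X$ by a constant vector $z$, and solve backwards
\[
\dot\om_z=L(X+z,\om_z,\dot X),\qquad \om_z(b)=U(b)+P(b)\cdot z-K_0|z|^2.
\]
Here $K_0$ is chosen so that $\om_z(b)\le w(X(b)+z,b)$ for small $z$. Since $\om_0=U$, the solution exists on $[a,b]$ for small $z$, and it is $C^2$ in $z$, uniformly in $s$. Its derivative $q$ at $z=0$ solves $\dot q=L_x+L_uq$ with $q(b)=P(b)$. By (\ref{lag}), $q=P$. Now (\ref{dom}) and Taylor's formula give, for some $K$,
\[
w(X(s)+z,s)\ge\om_z(s)\ge U(s)+P(s)\cdot z-(K-1)|z|^2.
\]
This is (\ref{b1}). Next, by (\ref{ch}) and Taylor's formula at $(X,U,P)(s)$,
\begin{align*}
S_s&=-H-(H_x+H_uP)\cdot z+2KH_p\cdot z,\\
H(y,S,S_y)&=\phantom{-}H+(H_x+H_uP)\cdot z-2KH_p\cdot z+O(|z|^2).
\end{align*}
Hence $S_s+H(y,r,S_y)=O(|z|^2+|r-S|)$ for $|r-S|\le1$. If $r\ge w$, then $|z|^2\le r-S$ by (\ref{b1}), and (\ref{b2}) follows.
\end{proof}

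The next lemma is the core of the proof. Its auxiliary functions $r_n$ let it apply both to admissible paths and to the implicit equation (\ref{imp}).

\begin{Lemma}\label{trap}
Let $w$ be dominated on $M\times[0,t]$, and let $(X,U,P)$ be a characteristic such that $(X,U,P)(t)$ lies below $w(\cdot,t)$. Let $(\gm_n,\om_n):[0,t]\to M\times\R$ be continuous paths, each of which, outside a finite set, is differentiable and satisfies
\[
\dot\om_n\ge L(\gm_n,r_n,\dot\gm_n)\quad\text{for some real $r_n(s)$ with}\quad w(\gm_n(s),s)\le r_n(s)\le\om_n(s).
\]
If $(\gm_n,\om_n)(t)\to(X,U)(t)$, then for every $s\in[0,t]$
\[
(\gm_n,\om_n)(s)\to(X,U)(s)\quad\text{and}\quad U(s)\le w(X(s),s).
\]
\end{Lemma}

\begin{proof}
Cut $[0,t]$ into finitely many intervals $[a,b]$ on which $X$ stays in a chart, and treat them from right to left. Lemma \ref{barrier} applies to each in turn and gives $U(s)\le w(X(s),s)$. It remains to carry the convergence from $b$ to all of $[a,b]$.

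Put $z_n=\gm_n-X$ and $D_n(s)=\om_n(s)-S(\gm_n(s),s)$, so that $z_n(b)\to0$ and $D_n(b)\to0$. Go backwards from $b$ for as long as $|z_n|\le\rho$ and $D_n\le1$. By Fenchel's inequality and (\ref{b2}),
\[
\dot D_n\ge L(\gm_n,r_n,\dot\gm_n)-S_y\cdot\dot\gm_n-S_s\ge-H(\gm_n,r_n,S_y)-S_s\ge-CD_n.
\]
Together with (\ref{b1}), this gives
\[
|z_n(s)|^2\le D_n(s)\le e^{C(b-a)}D_n(b).
\]
For large $n$ the right side is less than $\rho^2<1$, so neither restriction is ever reached. The estimate therefore holds on $[a,b]$, and it proves the convergence.
\end{proof}

\begin{Corollary}\label{start}
Let $t>0$. Every point supporting $\uV(\cdot,t)$ is the value at time $t$ of a characteristic with $(X,U)(0)\in\Gamma$ and $U(0)\le V(X(0),0)$.
\end{Corollary}

\begin{proof}
By (H3), the characteristic passing through that point at time $t$ is defined on $[0,t]$. By the definition of $\uV$, there are admissible paths from $\Gamma$ whose endpoints tend to $(X,U)(t)$. Apply Lemma \ref{trap} with $w=V$ and $r_n=\om_n$, and recall that $\Gamma$ is closed.
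\end{proof}

\subsection{A priori compactness and minimal characteristics}

\begin{Lemma}\label{cpt}
Let $A>0$ and $0<\delta\le T$. All characteristics on intervals $[0,t]$ with $\delta\le t\le T$, $U(0)>-A$ and $U(t)<A$ lie in one compact set.
\end{Lemma}

\begin{proof}
The graph of $U$ starts above the line $s\mapsto-A+2As/t$ and ends below it. At the first crossing, $|U|\le A$ and $L(X,U,\dot X)=\dot U\le2A/\delta$. At that time superlinearity bounds $\dot X$, and hence $P=L_v$. So all these characteristics meet a fixed compact set. By (H3), the image of that set under the flow for times in $[-T,T]$ is compact.
\end{proof}

We next show that $V$ is finite. Under the Osgood bound on $L$, the first of the two lemmas would be immediate: solve $\dot\om=f_K(\om)$ over a geodesic, with $\om(0)$ large. The argument given here serves only to avoid that hypothesis.

\begin{Lemma}\label{up}
$V(x,t)<+\infty$ for all $x\in M$ and $t>0$.
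\end{Lemma}

\begin{proof}
Consider first $\Gamma=\{x_0\}\times\R$. Since $V(x_0,0)=-\infty$, Corollary \ref{start} shows that no point supports $\uV(\cdot,s)$ for $s>0$. By Lemma \ref{dense}, $\uV$ takes only the values $\pm\infty$.

Let $\gm:[0,t]\to M$ be a geodesic from $x_0$ to $x$, and let $c\in\R$. Take $A>|c|+|\dot\gm|$, the constant $C$ of Lemma \ref{basic}(b), and $\tau=t/N\le1/C$ with $N$ an integer. Suppose that $\uV(\gm(s),s)=-\infty$, as is the case for $s=0$. Then $V(y,s)<c$ for some $y$ with $d(y,\gm(s+\tau))\le A\tau$. Hence $V(\gm(s+\tau),s+\tau)<c+1$, which forces $\uV=-\infty$ at that point too. After $N$ steps we obtain $V(x,t)<c+1$.

Thus any two points of $M$ are joined in time $t$ by admissible paths that end as low as we wish. The Hamiltonian $H(x,-u,-p)$ also satisfies (H1)--(H3), its characteristics being $(X,-U,-P)(-s)$. Its Lagrangian is $L(x,-u,-v)$, so $(\gm,\om)\mapsto(\gm,-\om)(t-\cdot)$ turns its admissible paths into those of $H$. Hence any two points are also joined in time $t$ by admissible paths that start as high as we wish. For an arbitrary nonempty $\Gamma$, the lemma now follows from (\ref{dom}).
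\end{proof}

\begin{Lemma}\label{low}
If $\Gamma$ is compact, then $V$ is bounded below on $M\times[0,T]$.
\end{Lemma}

\begin{proof}
Let $\mu(t)=\inf V(\cdot,t)=\min\uV(\cdot,t)$. By Lemma \ref{basic}(c), $\mu$ is bounded below on some interval $[0,\delta]$. If $t\ge\delta$ and $\mu(t)=\uV(x,t)$ is finite, then $(x,\mu(t),0)$ supports $\uV(\cdot,t)$, and so it lies on a characteristic from $\Gamma$. Lemma \ref{cpt} therefore provides $B$ such that, for each $t\in[0,T]$,
\[
\text{either}\quad\mu(t)=-\infty\quad\text{or}\quad\mu(t)>-B.
\]
By Lemma \ref{basic}(c) with $\psi=-B$, the second alternative at time $s$ excludes the first on $[s,s+1/C]$. It holds at $s=0$, and hence throughout.
\end{proof}

\begin{Proposition}\label{value}
Let $\Gamma$ be compact. Then $V$ is finite and continuous on $M\times(0,\infty)$. For each $(x,t)$ in this set there is a characteristic with
\begin{equation}\label{cal}
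(X,U)(0)\in\Gamma,\qquad X(t)=x,\qquad U(s)=V(X(s),s)\quad(0\le s\le t).
\end{equation}
Every piecewise $C^1$ curve $\gm:[a,b]\to M$ with $a>0$ satisfies
\begin{equation}\label{sub}
V(\gm(b),b)-V(\gm(a),a)\le\int_a^bL\big(\gm(s),V(\gm(s),s),\dot\gm(s)\big)\,ds.
\end{equation}
\end{Proposition}

\begin{proof}
Since $T$ is arbitrary, $V$ and $\uV$ are finite for $t>0$ by the last two lemmas. Let $F$ be the set of points $(X(t),U(t),t)$, $t>0$, on characteristics from $\Gamma$. By Lemma \ref{cpt}, $F$ is closed in $M\times\R\times(0,\infty)$. So Lemma \ref{dense} and Corollary \ref{start} give $(x,\uV(x,t),t)\in F$. Characteristics are admissible, and therefore
\begin{equation}\label{front}
V(x,t)=\uV(x,t)=\min\{u:(x,u,t)\in F\}.
\end{equation}
A characteristic attaining this minimum has $V(X(s),s)\le U(s)$, and strict inequality is ruled out by (\ref{dom}). This proves (\ref{cal}).

As $F$ is closed, (\ref{front}) and Lemma \ref{low} show that $V$ is lower semicontinuous. For upper semicontinuity, take the characteristic in (\ref{cal}) and $A>1+\max_{[0,t]}(|U|+|\dot X|)$. For small $\eta>0$, Lemma \ref{basic}(b) with $(y,s)=(X(t-\eta),t-\eta)$ and $c=U(t-\eta)+\eta$ gives
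\[
\limsup_{(x',t')\to(x,t)}V(x',t')\le U(t-\eta)+\eta+C\eta.
\]
The right side tends to $V(x,t)$ as $\eta\to0$.

Finally, put $\nu(s)=V(\gm(s),s)$ and let $m>L(\gm(s),\nu(s),\dot\gm(s+))$. For all small $\eps>0$, the path $\tau\mapsto(\gm(\tau),\nu(s)+\eps+m(\tau-s))$ is admissible on an interval $[s,s+\eta]$ independent of $\eps$. By (\ref{dom}), $\nu(\tau)\le\nu(s)+m(\tau-s)$ there. So the upper right Dini derivative of the continuous function $\nu$ is at most $L(\gm,\nu,\dot\gm)$, which gives (\ref{sub}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $h=V$ for $\Gamma=\{(x_0,u_0)\}$.

\medskip\noindent\emph{Existence.}
By Proposition \ref{value}, $h$ is continuous for $t>0$, and (\ref{front}) is (\ref{minch}). Along a piecewise $C^1$ curve from $x_0$ we have $h(\gm(s),s)\to u_0$ as $s\to0$. This follows from Lemma \ref{basic}(b) with $c=u_0+\eps$ and Lemma \ref{basic}(c) with $\psi=u_0-\eps$. Letting $a\to0$ in (\ref{sub}) gives the inequality $\le$ in (\ref{imp}). The curve $X$ of (\ref{cal}) gives equality, because $\dot U=L(X,U,\dot X)$.

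\medskip\noindent\emph{Minimizers.}
Let $\gm$ be any minimizer, and put $\om(s)=h(\gm(s),s)$. Then (\ref{sub}) is an equality on each subinterval, so $\dot\om=L(\gm,\om,\dot\gm)$. Take $a<t$ so close to $t$ that $\gm|_{[a,t]}$ is $C^1$ and contained in a chart. For small $z$, define paths on $[a,t]$ by
\[
\gm_z(s)=\gm(s)+\frac{t-s}{t-a}\,z,\qquad \dot\om_z=L(\gm_z,\om_z,\dot\gm_z),\qquad\om_z(t)=\om(t).
\]
By (\ref{dom}), $h(\gm(a)+z,a)\ge\om_z(a)$. The right side is $C^2$ in $z$, and equality holds at $z=0$. So some point $(\gm(a),\om(a),p)$ supports $h(\cdot,a)$. Lemma \ref{trap}, applied to the constant sequence $(\gm,\om)$, shows that $(\gm,\om)=(X,U)$ on $[0,a]$ for a characteristic $(X,U,P)$. Since $P=L_v$, this characteristic does not depend on $a$, and we let $a\to t$.

\medskip\noindent\emph{Uniqueness.}
Let $g$ be a continuous solution of (\ref{imp}). Concatenating curves shows that $g$ satisfies (\ref{sub}). Set $g(x_0,0)=u_0$, and $g(x,0)=+\infty$ for $x\ne x_0$. We claim that along every admissible path on $[a,b]\subset[0,T]$,
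\begin{equation}\label{weak}
g(\gm(a),a)\le\om(a)\quad\Longrightarrow\quad g(\gm(b),b)\le\om(b).
\end{equation}
Put $e(s)=\max\{g(\gm(s),s)-\om(s),0\}$, so that $e(a)=0$. If $a>0$, then $e$ is continuous. Suppose that $e(b)>0$, and let $s_0$ be the last zero of $e$. Since $L$ is locally Lipschitz, (\ref{sub}) gives $e(s)\le\lambda\int_{s_0}^se$ on $[s_0,b]$ for some $\lambda$. This contradicts Gronwall's inequality. Thus $g$ is dominated on $M\times(0,T]$.

If $a=0$, then $\gm(0)=x_0$ and $\om(0)\ge u_0$. The same argument applies once we know that $e(s)\to0$ as $s\to0$. Because $g$ is finite, the integral in (\ref{imp}) converges for some curve $\gm_0$ from $x_0$. Hence $\limsup_{s\to0}g(\gm_0(s),s)\le u_0$. Since $d(\gm_0(s),\gm(2s))=O(s)$, Lemma \ref{basic}(b) transfers this bound to $\gm$. This proves (\ref{weak}). In particular, $g$ is dominated on $M\times[0,T]$, and $g\le h$.

Now let $t>0$, and let $(X,U,P)$ be a characteristic whose value at time $t$ supports $g(\cdot,t)$. Take a minimizing sequence $\gm_n$ in the equation for $g(X(t),t)$, and put
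\[
r_n(s)=g(\gm_n(s),s),\qquad \om_n(s)=u_0+\int_0^sL(\gm_n,r_n,\dot\gm_n)\,d\tau.
\]
Then $r_n\le\om_n$ by (\ref{imp}), and $\om_n(t)\to U(t)$. Lemma \ref{trap} with $w=g$ gives $(X,U)(0)=(x_0,u_0)$. Therefore $g(X(t),t)=U(t)\ge h(X(t),t)$. By Lemma \ref{dense}, such points $X(t)$ are dense in $M$. So $g\ge h$ by continuity. \qed

\section{\sc Representation of the viscosity solution}\label{s4}

Let $\Gamma$ now be the graph of $\phi$. By (\ref{val}), $V(\cdot,0)=\phi$, and $V(x,t)=\inf_yh_{y,\phi(y)}(x,t)$ for $t>0$. Theorem \ref{visc} thus follows from the two lemmas below.

\begin{Lemma}
$V$ is a viscosity solution of (\ref{hj}).
\end{Lemma}

\begin{proof}
For small $\tau$, Lemma \ref{basic}(b) gives $V(\cdot,\tau)\le\phi+C\tau$. Lemma \ref{basic}(c), with a smooth $\psi$ such that $\phi-\eps<\psi<\phi$, gives $V(\cdot,\tau)\ge\phi-\eps-C_\eps\tau$. So $V$ is continuous up to $t=0$.

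Suppose that $V-\chi$ has a local maximum at $(x,t)$, where $t>0$. Apply (\ref{sub}) on $[a,t]$ to a $C^1$ curve arriving at $x$ with velocity $v$, divide by $t-a$, and let $a\to t$. We get $\chi_t+\chi_x\cdot v\le L(x,V,v)$ for all $v$, that is, $\chi_t+H(x,V,\chi_x)\le0$. At a local minimum, the same computation along the characteristic (\ref{cal}) gives $\chi_t+\chi_x\cdot\dot X\ge L(x,V,\dot X)$. Then $\chi_t+H(x,V,\chi_x)\ge0$ by Fenchel's inequality.
\end{proof}

\begin{Lemma}
Every viscosity solution $g$ of (\ref{hj}) with $g(\cdot,0)=\phi$ equals $V$.
\end{Lemma}

\begin{proof}
We first show that $g$ satisfies (\ref{weak}). By subdivision and continuity we may assume that the path $(\gm,\om)$ is $C^1$, that $\gm$ stays in a chart, and that $b<T$. Fix a tube about $\gm$. Choose $\Lambda>0$ such that on this tube, for $|r|\le\max|g|$,
\[
L(y,r,\dot\gm)\le L(\gm,\om,\dot\gm)+\Lambda(|z|+|r-\om|).
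\]
Given $\eps>0$, put $\chi=\om(s)+e^{3\Lambda s}(\eps+k|z|^2)$, with $k\ge1/\eps$ so large that $g<\chi$ on the bottom and side. Note that $\chi-\om\ge|z|$. Wherever $g=\chi$, Fenchel's inequality gives
\begin{align*}
\chi_s+H(y,\chi,\chi_y)&\ge\chi_s+\chi_y\cdot\dot\gm-L(y,\chi,\dot\gm)\\
&=\dot\om+3\Lambda(\chi-\om)-L(y,\chi,\dot\gm)\ge\Lambda(\chi-\om)>0.
\end{align*}
By Lemma \ref{contact}, $g<\chi$ on the whole tube. Taking $z=0$ and letting $\eps\to0$ proves (\ref{weak}). Hence $g$ is dominated and $g\le V$.

Next let $0<t<T$, and let $(X,U,P)$ be a characteristic whose value at time $t$ supports $g(\cdot,t)$. We claim that $U(0)=\phi(X(0))$. Proceed backwards through charts, as in Lemma \ref{trap}. It suffices to show, in the setting of Lemma \ref{barrier} with $w=g$, that
\[
g(X(b),b)=U(b)\quad\Longrightarrow\quad g(X(a),a)=U(a).
\]
If this fails, then by (\ref{b1}), $g>S$ on the bottom and side of the tube. For small $\eps\in(0,1)$, the function $\chi=S+\eps e^{-2Cs}$ is still less than $g$ there, but it exceeds $g$ at $(X(b),b)$. Wherever $g=\chi$, (\ref{b2}) gives
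\[
\chi_s+H(y,\chi,\chi_y)\le-2C\eps e^{-2Cs}+C\eps e^{-2Cs}<0.
\]
This contradicts Lemma \ref{contact} and proves the claim. The characteristic therefore starts on $\Gamma$, and $g(X(t),t)=U(t)\ge V(X(t),t)$. By Lemma \ref{dense} and continuity, $g\ge V$ everywhere.
\end{proof}

Theorems \ref{visc} and \ref{char} are now proved.

\addcontentsline{toc}{section}{\sc References}
\end{document}
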